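# A short proof of Stability and the Perpendicular Lines Property for the λμ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbarossa proved that the resource λμ-calculus is strongly normalising and confluent, and that normalised Taylor expansion defines a sensible λμ-theory satisfying Stability and the Perpendicular Lines Property. We give a short, self-contained proof of all these statements. Its basis is that one ordinary reduction step partitions the Taylor expansion of the reduct. Together with a labelling of bag members, this gives confluence of the resource calculus without any commutation law for linear substitutions. Stability and the Perpendicular Lines Property then follow in a few lines each, under slightly weaker hypotheses.

## 1. Introduction

### Previous results

For Böhm trees of the λ-calculus, Stability is due to Berry [5], and the Perpendicular Lines Property is also classical [4, Ch. 14]. Ehrhard and Regnier introduced Taylor expansion. They proved *non-interference*: distinct approximants of a λ-term have disjoint normal forms [9]. Barbarossa and Manzonetto [3] used Taylor expansion to reprove Stability and the Perpendicular Lines Property.

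For Parigot's λμ-calculus [11], the theorem stated in Section 2 is due to Barbarossa [1], and I know of no other proof of it. Vaux [13] had proved confluence of a differential λμ-calculus without the renaming rule ρ. Dufour and Mazza [8] later proved a general commutation theorem between Böhm and Taylor approximation. Neither result is used here.

The proof in [1] has two heavy parts.

- Confluence is first proved for an auxiliary calculus with integer coefficients. This uses a seven-part substitution lemma, a critical-pair analysis, and a list of commutation lemmas whose inductive proofs are omitted as "tedious and long".
- Stability uses a further syntax of *rigid* contexts, with lists and permutations. The same detour appears in the call-by-value proof [2], which raises the question of removing it.

### What is new

The contribution is the proof.

| Step | In [1] | Here |
|---|---|---|
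| Resource confluence | Coefficients, commutation lemmas, resource critical pairs | Label the bag members and project one diagram of ordinary reductions |
| Simulation, lifting, non-interference | Separate arguments, using rigid contexts and a refined measure | One partition lemma and its iteration |
| Stability | Rigid contexts and two uses of non-interference | Contexts act on sets and preserve intersections; one use of non-interference |
| Perpendicular lines | Induction through head normal forms | A smallest counterexample has one relevant variable occurrence |

We also weaken two hypotheses. Stability needs only *pairwise* upper bounds, and each perpendicular line need only be tested at one fresh variable.

The only external result used is well-foundedness of the multiset order [7]. In particular, we do not assume confluence of the ordinary λμ-calculus [12]. We need only its local confluence, and we include the standard argument.

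Several ideas are borrowed. Counting applications by μ-depth comes from [1]. The disjointness in Lemma 2 goes back to Ehrhard and Regnier's uniformity [9], and contracting all copies of a redex is the uniform reduction studied by Cerda and Vaux Auclair [6]. The labelling in Lemma 4 is a syntactic form of polarisation, which recovers a symmetric multilinear map from a polynomial. I have not seen it used to prove resource confluence. Tracking variables to obtain perpendicular-lines results is in the spirit of Endrullis and de Vrijer [10].

## 2. Definitions and statement

### Ordinary terms

Terms and commands, together called *expressions*, are given by

  M ::= x | λx.M | M M | μα.K,    K ::= ⌈β⌉M.

They are taken up to renaming of bound variables and names, and substitutions avoid capture. There are three kinds of substitution: {x:=Q}, the renaming {β:=α}, and the named application {α◁Q}. The last commutes with all constructors, except that

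  (⌈α⌉P){α◁Q} = ⌈α⌉((P{α◁Q}) Q).

Reduction → is generated, at any position, by

- (λ) (λx.P) Q → P{x:=Q};
- (μ) (μα.K) Q → μα.K{α◁Q}, with α not free in Q;
- (ρ) ⌈α⌉μβ.K → K{β:=α}.

Every command in a term is the body of a μ, so this is the reduction of [1]. We write ↠ for its reflexive transitive closure.

A *head step* contracts a redex that lies inside no argument. A *head normal form* is a term admitting no head step. The head reduction of [1] is one particular way of choosing head steps.

A *context* C is a term with holes ξ₁,…,ξₙ, each occurring any number of times. Filling the holes may capture variables and names.

### Resource terms

Resource terms and commands are given by

  t ::= x | λx.t | t B | μα.k,    k ::= ⌈β⌉t,

where a *bag* B = [t₁,…,tₘ] is a finite multiset of resource terms. We write [] for the empty bag and + for multiset union. Constructors act elementwise on sets.

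The linear substitution e⟨x:=B⟩ and the linear named application e⟨α◁B⟩ are finite sets. Write e⟨B⟩ for either. They are defined by three clauses.

1. For the substituted variable, x⟨B⟩ is {q} if B = [q], and ∅ otherwise.
2. For the substituted name, (⌈α⌉p)⟨B⟩ is the union of the sets ⌈α⌉(p⟨B′⟩ B″) over all splittings B = B′+B″.
3. In every other case, split B in all ways among the immediate subexpressions, and recurse. In particular, for any other variable, y⟨B⟩ is {y} if B = [], and ∅ otherwise.

Thus each member of B is used exactly once. The resource redexes and their contracta are

  (λx.p) B → p⟨x:=B⟩,  (μα.k) B → μα.k⟨α◁B⟩,  ⌈α⌉μβ.k → { k{β:=α} }.

Write t → S if S is the set obtained by replacing one redex occurrence of t by each element of its contractum. Write t ≻ s if t → S and s ∈ S. A term is *normal* if it has no redex.

On finite sets, put

  A ∪ {t} ⇝ A ∪ S  whenever t → S.

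Such a step is *strict* if t ∉ A. Strict reduction is the reduction on idempotent sums in [1]. We allow non-strict steps as a tool, because ⇝* is plainly preserved by finite unions and by constructors. This gives the following replacement principle.

> **(R)** Suppose e₁,…,eₘ are disjoint subexpression occurrences of t, and {eⱼ} ⇝* Sⱼ for each j. Then {t} reduces by ⇝* to the set obtained by replacing each eⱼ by an element of Sⱼ, in all ways.

### Taylor expansion

Let !A be the set of bags whose members lie in A. The set T(M) of *approximants* of M is defined by

  T(x) = {x},  T(λx.P) = λx.T(P),  T(P Q) = T(P) !T(Q),

  T(μα.K) = μα.T(K),  T(⌈β⌉P) = ⌈β⌉T(P).

### The theorem

**Theorem.**

**(A) Normalisation and confluence.** Strict reduction on finite sets of resource terms is strongly normalising and confluent.

Write nf(t) for the normal form of {t}. For any set A, let nf(A) be the union of the nf(t) with t ∈ A. Put NF(M) = nf(T(M)). Write M ≤ N if NF(M) ⊆ NF(N), and M ≈ N if NF(M) = NF(N).

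**(B) A sensible theory.** Contexts are monotone for ≤, and ≈ is a non-trivial congruence containing conversion. The following are equivalent:

1. M is convertible to a head normal form;
2. NF(M) ≠ ∅;
3. every sequence of head steps from M is finite.

In particular, ≈ equates all terms that have no head normal form.

**(C) Non-interference.** If s, t ∈ T(M) and nf(s) ∩ nf(t) ≠ ∅, then s = t.

**(D) Stability.** Let X₁,…,Xₙ be non-empty sets of terms such that, for each i, any two elements of Xᵢ have a common upper bound for ≤. Suppose that NF(Mᵢ) = ⋂{NF(N) : N ∈ Xᵢ} for each i. Then, for every context C,

  NF(C[M₁,…,Mₙ]) = ⋂{ NF(C[N₁,…,Nₙ]) : N₁ ∈ X₁, …, Nₙ ∈ Xₙ }.

**(E) Perpendicular lines.** Let G = λz₁…zₙ.F with n ≥ 1. Let Mᵢⱼ (i ≠ j) and N₁,…,Nₙ be terms, and let w be a variable free in no Nᵢ. Suppose that the equations

  G Mᵢ₁ ⋯ Mᵢ,ᵢ₋₁ Z Mᵢ,ᵢ₊₁ ⋯ Mᵢₙ ≈ Nᵢ  (i = 1,…,n)

hold for Z = w. Then G Z₁ ⋯ Zₙ ≈ N₁ for all terms Z₁,…,Zₙ.

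In [1], part (D) assumes one upper bound for all of Xᵢ, and part (E) assumes the equations for every term Z.

## 3. Termination

**Lemma 1.** There is no infinite chain t₀ ≻ t₁ ≻ ⋯, and strict reduction terminates.

*Proof.* Let b be the number of binders λ and μ in t. The *depth* of a node is the number of μ's above it, which is at most b. Let aⱼ be the number of application nodes of depth j. We show that the tuple (b, a₀, …, a_b) decreases lexicographically along ≻.

No bag member is copied or erased. So a λ-step or a ρ-step lowers b, and a μ-step preserves b.

Consider a μ-redex whose root has depth d. It contains no node of depth less than d, and its root is an application of depth d. Its replacement begins with μα, so all applications in the replacement have depth greater than d. Hence aⱼ is unchanged for j < d, and a_d decreases.

Along an infinite chain, b would eventually be constant, giving an infinite lexicographic descent in a fixed finite power of ℕ. This is impossible.

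A strict step replaces one element of a finite set by finitely many smaller ones. So strict reduction terminates, by the multiset order. ∎

## 4. The partition lemma

For use in Lemma 4, we add one inert constructor to each syntax. Ordinary terms may contain *records* ⟨ℓ₁:M₁,…,ℓₘ:Mₘ⟩, with m ≥ 0 distinct labels. Resource terms may contain *labelled terms* ℓ(t). We put

  T(⟨ℓ₁:M₁,…,ℓₘ:Mₘ⟩) = ℓ₁(T(M₁)) ∪ ⋯ ∪ ℓₘ(T(Mₘ)).

Substitution and reduction pass under these constructors, and there are no new rules. Terms without them are called *plain*. Lemmas 2 and 3 concern the extended syntax.

A *position* is a sequence of directions from the root: body, function, argument, or a label. In a resource term, all members of a bag lie in the direction "argument". If t ∈ T(M), then every subexpression of t approximates the subexpression of M at the same position.

Let R be a redex occurrence in M. Its *copies* in t ∈ T(M) are the subexpression occurrences of t at the position of R. They are pairwise disjoint. Being a redex depends only on a node and its function or body child. Therefore every copy of R is a redex, and every redex of t is a copy of a redex of M.

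Let t/R be the set obtained by replacing each copy of R by an element of its contractum, in all ways. If there is no copy, then t/R = {t}. Contracting the copies one at a time gives

> **(1)** {t} ⇝* t/R. If t contains a copy of R, then t ≻⁺ s for every s ∈ t/R.

**Lemma 2 (Partition).** Let M → N by contracting R. The sets t/R, for t ∈ T(M), are pairwise disjoint, and their union is T(N). Equivalently, there is a map π : T(N) → T(M) with π⁻¹(t) = t/R for every t.

*Proof.* Let σ be {x:=Q} or {α◁Q}, and let e⟨B⟩ be the corresponding linear operation. We first show that, for every expression E,

> **(2)** T(Eσ) is the disjoint union of the sets e⟨B⟩, for e ∈ T(E) and B ∈ !T(Q).

Say that s *comes from* such a pair (e,B) if s ∈ e⟨B⟩. We argue by induction on E, following the three defining clauses. In each case, the inclusion e⟨B⟩ ⊆ T(Eσ) is immediate from the clause and the induction hypothesis. It remains to see that each s ∈ T(Eσ) comes from exactly one pair.

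1. Suppose E is the substituted variable x. Then s ∈ T(Q), and s comes from (x,[s]) only.
2. Suppose E = ⌈α⌉P, where α is the substituted name. Then s = ⌈α⌉(s′ B″), with s′ ∈ T(Pσ) and B″ ∈ !T(Q). By induction, s′ comes from a unique pair (p,B′). So s comes from (⌈α⌉p, B′+B″) only.
3. Otherwise E and Eσ have the same root. Each immediate subexpression sⱼ of s lies in T(Eⱼσ), where Eⱼ is the child of E in the same direction. By induction, sⱼ comes from a unique pair (eⱼ,Bⱼ). So s comes from exactly one pair: e is s with each sⱼ replaced by eⱼ, and B is the sum of the Bⱼ. Neither depends on the order in which a bag is listed.

This proves (2), and hence the lemma for a λ-redex or μ-redex at the root.

For a ρ-redex at the root, the map k ↦ k{β:=α} is a bijection from T(K) to T(K{β:=α}). Its inverse restores β at the positions where β is free in K.

For a redex below the root, use induction on its position. Suppose M = P Q and N = P Q′, and let π be the map for Q → Q′. Send p[q₁,…,qₘ] to p[πq₁,…,πqₘ]. The fibre over t = p[r₁,…,rₘ] is p[r₁/R,…,rₘ/R], which is t/R. In every other case, an approximant has at most one child in the direction of R. Apply π to that child if it exists, and leave the rest unchanged. ∎

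## 5. Confluence

**Lemma 3.** Ordinary reduction is locally confluent.

*Proof.* We use two facts.

(a) If Q → Q′, then E{x:=Q} ↠ E{x:=Q′} and E{α◁Q} ↠ E{α◁Q′}. To see this, reduce each inserted copy of Q.

(b) If E → E′ and σ is a substitution of any of the three kinds, then Eσ ↠ E′σ.

For (b), it suffices to treat a redex at the root. Choose its bound symbol y or β fresh for σ. The rules (λ) and (μ) are covered by the usual identities

  P{y:=Q}σ = Pσ{y:=Qσ},  K{β◁Q}σ = Kσ{β◁Qσ},

which hold by structural induction. Now consider the redex ⌈α⌉μβ.K. If σ = {α◁Q}, then

  (⌈α⌉μβ.K)σ = ⌈α⌉((μβ.Kσ) Q) → ⌈α⌉μβ.Kσ{β◁Q} → Kσ{β◁Q}{β:=α} = K{β:=α}σ.

The last equality holds because both sides give each command of K named α or β the name α and one extra argument Q. For any other σ, let α′ be the image of α under σ. Then

  (⌈α⌉μβ.K)σ = ⌈α′⌉μβ.Kσ → Kσ{β:=α′} = K{β:=α}σ.

This proves (b).

Take two distinct redex occurrences. If they are disjoint, their contractions commute. Otherwise one contains the other. No redex has λ or μ at its root, so the inner one lies within a component P, Q or K of the outer one. Then (a) or (b) closes the diagram. ∎

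The next lemma transfers this diagram to resource terms.

**Lemma 4.** Let t be plain, with t → S₁ and t → S₂. Then S₁ ⇝* S and S₂ ⇝* S for some finite set S.

*Proof.* Give each occurrence of a bag member in t its own label. Define a resource term t° and an ordinary term M(t) by

  (p[q₁,…,qₘ])° = p°[ℓ₁(q₁°),…,ℓₘ(qₘ°)],

  M(p[q₁,…,qₘ]) = M(p) ⟨ℓ₁:M(q₁),…,ℓₘ:M(qₘ)⟩,

where both translations commute with the other constructors. For any ordinary term N, let Lin(N) be the set of approximants of N that contain each chosen label exactly once.

*Step 1: Lin(M(t)) = {t°}.* Clearly t° belongs to this set. For uniqueness, use induction on t; only application needs an argument. Let s₀B approximate M(p)⟨ℓ₁:M(q₁),…,ℓₘ:M(qₘ)⟩ and use each of its labels once. Every member of B has the form ℓⱼ(sⱼ), and ℓⱼ can occur nowhere else. So B has exactly one such member for each j. The labels of M(p) can occur only in s₀, and those of M(qⱼ) only in sⱼ. By induction, s₀ = p° and sⱼ = qⱼ°.

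*Step 2: Lin follows ordinary reduction.* Let N → N′ by contracting R. Resource steps preserve the multiset of labels, so Lemma 2 gives

  Lin(N′) = ⋃{ s/R : s ∈ Lin(N) }.

Hence, if Lin(N) is finite, so is Lin(N′), and Lin(N) ⇝* Lin(N′) by (1).

*Step 3: erasing labels preserves steps.* Let |e| be e with every ℓ(s) replaced by s. If r is a redex, then |r| is a redex. Its contractum is the erasure of the contractum of r, because labels do not affect how bag members are distributed. So A ⇝* A′ implies |A| ⇝* |A′|.

The two contracted redexes of t correspond to redexes R₁, R₂ of M(t), each with exactly one copy in t°. Let M(t) → Nᵢ contract Rᵢ. By Steps 1 and 2, Lin(Nᵢ) = t°/Rᵢ, and the erasure of this set is Sᵢ.

By Lemma 3, N₁ and N₂ have a common reduct N. Steps 2 and 3 give Sᵢ ⇝* |Lin(N)| for both i. ∎

*Example.* For t = (λx.x[x])[y,z], we have M(t) = (λx.x⟨a:x⟩) Q with Q = ⟨b:y, c:z⟩. This reduces to Q⟨a:Q⟩. The approximants of the reduct that use each label once are b(y)[a(c(z))] and c(z)[a(b(y))]. They erase to y[z] and z[y], the two reducts of t.

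From now on, all terms are plain.

**Proof of (A).** Define nf by recursion along ≻, using Lemma 1. If t is normal, put nf(t) = {t}. Otherwise choose one step t → S₀ and put nf(t) = nf(S₀), where nf extends to sets by union.

We claim that nf(t) = nf(S) for *every* step t → S. Argue by induction along ≻. By Lemma 4, S₀ and S have a common ⇝*-reduct. Every term in these two reductions is strictly below t. By the induction hypothesis, each of their steps preserves nf. So nf(S) = nf(S₀) = nf(t), which proves the claim. It follows that

> **(3)** if A ⇝* A′, then nf(A) = nf(A′).

By Lemma 1, any strict reduct of A reduces strictly to a set of normal terms. By (3), that set is nf(A). This proves confluence. ∎

## 6. The theory and non-interference

For a context C and sets A₁,…,Aₙ of resource terms, define C⟦A₁,…,Aₙ⟧ by the clauses for T, with the hole ξᵢ interpreted as Aᵢ. Then

  T(C[M₁,…,Mₙ]) = C⟦T(M₁),…,T(Mₙ)⟧.

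Membership is tested componentwise:

- λx.p ∈ λx.A if and only if p ∈ A, and likewise for μα.⌈β⌉p;
- p[q₁,…,qₘ] ∈ A !A′ if and only if p ∈ A and every qⱼ ∈ A′.

Induction on C therefore gives

> **(4)** C⟦–⟧ is monotone and preserves componentwise intersections of non-empty families of tuples. Each element of C⟦A₁,…,Aₙ⟧ lies in C⟦A′₁,…,A′ₙ⟧ for some finite sets A′ᵢ ⊆ Aᵢ.

By (R) and (3), we may normalise subterms first:

  nf(λx.A) = nf(λx.nf(A)),

  nf(μα.⌈β⌉A) = nf(μα.⌈β⌉nf(A)),

  nf(A !A′) = nf(nf(A) !nf(A′)).

Another induction on C gives

> **(5)** NF(C[M₁,…,Mₙ]) = nf(C⟦NF(M₁),…,NF(Mₙ)⟧).

**Proof of (B).** Monotonicity follows from (4) and (5), so ≈ is a congruence. If M → N, then NF(M) = NF(N) by Lemma 2, (1) and (3). The theory is non-trivial because NF(x) = {x} for every variable x.

*1 ⇒ 2.* The approximant of a head normal form in which every bag is empty is normal. Since NF is invariant under conversion, NF(M) ≠ ∅.

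*2 ⇒ 3.* Take t ∈ T(M) with nf(t) ≠ ∅. Let M → N be a head step contracting R. Since R lies in no argument, it has a copy in t. By Lemma 2, (1) and (3), there is t′ ∈ T(N) with t ≻⁺ t′ and nf(t′) ≠ ∅. By Lemma 1, this cannot be repeated forever.

*3 ⇒ 1.* A maximal sequence of head steps ends in a head normal form. ∎

**Lemma 5.** Let t₁,…,tₘ ∈ T(M), and let uⱼ ∈ nf(tⱼ) for each j. There are a reduct N of M and a map π : T(N) → T(M) such that uⱼ ∈ T(N) and π(uⱼ) = tⱼ for every j.

*Proof.* Use induction on (t₁,…,tₘ) in the product order, which is well founded by Lemma 1. If all tⱼ are normal, take N = M and the identity map.

Otherwise some tⱼ contains a copy of a redex R of M. Let M → M′ contract R. By (1) and (3), we can choose t′ⱼ ∈ tⱼ/R with uⱼ ∈ nf(t′ⱼ), for every j. By (1), the new tuple is smaller. Apply the induction hypothesis to it and to M′, and compose with the map of Lemma 2. ∎

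**Proof of (C).** Let u ∈ nf(s) ∩ nf(t). Lemma 5 with u₁ = u₂ = u gives s = π(u) = t. ∎

Lemma 5 also gives

> **(6)** Every finite subset of NF(M) is contained in T(N) for some reduct N of M.

We record one consequence.

> **(7)** NF(M) is closed under deleting a member of any bag.

Indeed, let u ∈ NF(M), and choose a reduct N of M with u ∈ T(N). Deleting a bag member leaves a normal element of T(N). This element belongs to NF(N) = NF(M).

## 7. Stability

**Proof of (D).** The inclusion ⊆ is monotonicity. Conversely, let u belong to the right-hand side. By (5), for each tuple **N** ∈ X₁×⋯×Xₙ there is a term

  t(**N**) ∈ C⟦NF(N₁),…,NF(Nₙ)⟧  with u ∈ nf(t(**N**)).

Take two tuples **N** and **N′**, and let Lᵢ be an upper bound of Nᵢ and N′ᵢ. By (4), both t(**N**) and t(**N′**) lie in C⟦A₁,…,Aₙ⟧ for some finite sets Aᵢ ⊆ NF(Lᵢ). By (6), Aᵢ ⊆ T(L′ᵢ) for some terms L′ᵢ. So t(**N**) and t(**N′**) both approximate C[L′₁,…,L′ₙ]. Their normal forms share u, so they are equal by (C).

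Thus t(**N**) is a single term t, independent of **N**. By (4),

  t ∈ ⋂{ C⟦NF(N₁),…,NF(Nₙ)⟧ : **N** ∈ X₁×⋯×Xₙ } = C⟦NF(M₁),…,NF(Mₙ)⟧.

By (5), u ∈ NF(C[M₁,…,Mₙ]). ∎

## 8. Perpendicular lines

**Proof of (E).** We may take z₁,…,zₙ distinct and different from w. Applying (5) to the context (λz₁…zₙ.ξ) Z₁ ⋯ Zₙ gives

> **(8)** NF(G Z₁ ⋯ Zₙ) is the union of the sets nf((λz₁…zₙ.u) B₁ ⋯ Bₙ), for u ∈ NF(F) and Bⱼ ∈ !T(Zⱼ).

We claim that no element of NF(F) contains any zᵢ free. Suppose otherwise, and let u be a counterexample with the fewest nodes.

Given two distinct variable occurrences in a resource term, some bag member contains one but not the other. This is because their paths from the root separate at an application, where at least one of them enters the bag. So, if u had two free occurrences of variables among z₁,…,zₙ, we could delete a bag member and keep one of them. By (7), this would give a smaller counterexample. Hence u has exactly one such occurrence, say of zᵢ.

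Apply (8) to the i-th equation with Z = w. Choose Bᵢ = [w], and let all other bags be empty. Then (λz₁…zₙ.u) B₁ ⋯ Bₙ reduces to the normal term u{zᵢ:=w}, which therefore belongs to NF(Nᵢ).

This term contains w free. But w is not free in Nᵢ, and neither Taylor expansion nor reduction creates free variables. This contradiction proves the claim.

By the claim, nf((λz₁…zₙ.u) B₁ ⋯ Bₙ) is {u} if all the Bⱼ are empty, and ∅ otherwise. So (8) gives NF(G Z₁ ⋯ Zₙ) = NF(F) for all Z₁,…,Zₙ. By the first equation, this common value is NF(N₁). ∎

### No parallel-or

Both impossibility results of [1] follow. Write True = λxy.x, False = λxy.y, Ω = (λx.xx)(λx.xx), and (M,N) = λz.zMN with z fresh.

**Corollary.**

1. No term P satisfies P (True,Ω) ≈ P (Ω,True) ≈ True and P (Ω,Ω) ≈ Ω.
2. No term P satisfies P True Z ≈ P Z True ≈ True for all Z, together with P False False ≈ False.

*Proof.* Head steps from Ω never terminate, so NF(Ω) = ∅ by (B). By (5), NF((M,N)) = λz.z !NF(M) !NF(N). Hence NF((Ω,Ω)) = NF((True,Ω)) ∩ NF((Ω,True)), and the last two pairs are bounded by (True,True). In the first statement, (D) now forces P (Ω,Ω) ≈ True, whereas True ≉ Ω.

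In the second statement, (E) applied to λz₁z₂.P z₁ z₂ forces P False False ≈ True, whereas True ≉ False. ∎
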